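\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\qed}{{\hfill $\Box$}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\prf}{\noindent{\it Proof:} }

\begin{document}

\title{Approximate counting for linear matroid parity\\ in smoothed quasi-polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We approximate, in randomized quasi-polynomial time, the second moment of the
Pfaffian of a matrix with independent entries, provided that no squared mean
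exceeds the corresponding variance by more than a quasi-polynomial factor.
As a consequence, the parity bases of any matrix, weighted by their squared
determinants, can be approximately counted and sampled in quasi-polynomial
time after a small random relative perturbation of the entries.
\end{abstract}

\section{Introduction}

Linear matroid parity is the common generalization of matching in graphs and
of linear matroid intersection. One is given a $2k\times 2m$ matrix $M$ whose
columns are grouped in $m$ pairs. A {\it parity base} is a set $B$ of $k$ pairs
whose columns form a nonsingular matrix $M_B$. Lov\'asz showed that the
existence of such a set can be decided in polynomial time \cite{L79}\cite{L80}.
The corresponding counting problem is to approximate
\begin{equation}\label{ZM}
Z(M)=\sum_{|B|=k}|\det M_B|^2 .
\end{equation}
For totally unimodular $M$ this is the number of parity bases.

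Jerrum, Sinclair and Vigoda treated the permanent \cite{JSV}. Fully polynomial
randomized approximation schemes have recently been found for two larger classes:
\begin{itemize}
\item the {\it bipartite} instances, in which every pair has one column in each
of two complementary subspaces. Common bases of two matroids are counted in
\cite{OA2} and by Chen and Liu \cite{CL}, whose result allows determinantal weights;
\item the {\it positive} instances, in which every column has a single nonzero
entry, so that \eqref{ZM} counts the weighted perfect matchings of a general
graph. This case is solved in \cite{OA1}, with a simpler proof by Liu and Meng
\cite{LM}.
\end{itemize}

Neither method applies to \eqref{ZM} in general. The first relies on the
bipartition. Without it, odd components create the bottlenecks studied in
\cite{SVW}. The second overcomes these bottlenecks by exchanging an
alternating cycle between two matchings, which preserves the product of their
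weights. Squared determinants admit no such exchange (see subsection \ref{four}).

In this paper we treat odd components and determinantal weights together.
We approximate $Z(M)$ within a factor $1\pm\e$ in time
$(n\chi/\e)^{O(\log n)}$, up to a polynomial in the input length. Here
$n=2k+2m$, and $\chi$ bounds the sensitivity of $Z(M)$ to {\it relative} errors
in the entries of $M$. We then prove that, for {\it every} $M$, multiplying the
entries by independent random factors in $[1-\sigma,1+\sigma]$ makes $\chi$
polynomial in $n/\sigma$ with high probability. This is the relative,
zero-preserving model of smoothed analysis proposed by Spielman and Teng
\cite{ST}. The odd components survive such a perturbation: the smoothed problem
still contains the counting of perfect matchings in an arbitrary graph.

The result falls short of a fully polynomial scheme for \eqref{ZM} in two
respects. The time is quasi-polynomial, and unperturbed matrices with
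exponentially large $\chi$ are not covered. In particular, we do not settle the
counting of spanning trees in an arbitrary $3$-uniform hypergraph, whose
decision version is studied in \cite{CMSS}.

From \cite{JSV} we take the idea of learning auxiliary weights during an
annealing. From \cite{OA1} we take the ideas of completing the graph by
auxiliary edges and of grouping vertices by weight thresholds. The main new
step replaces alternating cycles by the kernel of a skew-symmetric matrix. A
lemma of Walgate, Short, Hardy and Vedral \cite{WSHV} reduces a variance bound
to an inequality on the zero set of a Pfaffian, and a kernel vector proves that
inequality.

The next section sets up the Pfaffian model. In the third section we prove a
Poincar\'e inequality for it, Theorem \ref{poincare}. The fourth section gives
the algorithm and the main results, Theorems \ref{noisy} and \ref{main}. The
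last section contains examples.

\section{Pfaffian Representation; the Model}

\subsection{Sums of Squared Pfaffians}

Let $V=\{1,\ldots,n\}$ with $n\ge4$ even. For $C\subseteq V$ let $E(C)$ be the
set of pairs, or {\it edges}, in $C$, and put $E=E(V)$. For a set $S$ of edges,
$V(S)$ is the set of their ends. An {\it instance} consists of a complex
skew-symmetric $n\times n$ matrix $A$ and of weights $\lambda_e\ge0$, $e\in E$.
Put
\begin{equation}\label{weight}
\omega(S)=\lambda^S\,\big|\Pf A[V\setminus V(S)]\big|^2,\qquad
\lambda^S=\prod_{e\in S}\lambda_e ,
\end{equation}
if $S\subseteq E$ is a matching, and $\omega(S)=0$ otherwise. Brackets denote
principal submatrices, and the empty Pfaffian is $1$. We write
$$
Z=Z(A,\lambda)=\sum_S\omega(S),\qquad \pi(S)=\omega(S)/Z\quad\mbox{if } Z>0 .
$$

Let $X$ be the skew-symmetric matrix with entries
$X_{uv}=A_{uv}+\sqrt{\lambda_{uv}}\,z_{uv}$ for $u<v$, where the $z_e$ are
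variables. For $U\subseteq V$ of even size put $f_U=\Pf X[V\setminus U]$.
These polynomials are {\it multi-affine}, that is, of degree at most one in each
variable. We write such a polynomial as $h=\sum_S h(S)z^S$ and use the scalar
product for which the monomials are orthonormal.

The coefficient of $z^S$ in $f_\emptyset$ has squared modulus $\omega(S)$, so
$Z=\|f_\emptyset\|^2$. Monomials in independent centered variables of variance one
are orthonormal. Hence
\begin{equation}\label{moment}
Z(A,\lambda)=\EE\,|\Pf X|^2
\end{equation}
for any random skew-symmetric $X$ whose entries above the diagonal are
independent, with means $A_{uv}$ and variances $\lambda_{uv}$.

Put $Z_U=\|f_U\|^2$. It is the sum $Z$ of the instance induced on $V\setminus U$.
If the edge $e$ is disjoint from $U$, then $Z_U$ is an affine function of
$\lambda_e$ with slope $Z_{U\cup e}$. Thus
\begin{equation}\label{slope}
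\lambda_eZ_{U\cup e}\le Z_U,\qquad p_e:=\pi(e\in S)=\lambda_eZ_e/Z .
\end{equation}

We use two classical identities (see \cite{K}). For distinct $a,b,c,x$,
\begin{equation}\label{plucker}
f_\emptyset f_{abcx}=\pm f_{ab}f_{cx}\pm f_{ac}f_{bx}\pm f_{ax}f_{bc}.
\end{equation}
Moreover, every skew-symmetric matrix $Y$ of even order satisfies
\begin{equation}\label{cofactor}
\sum_w Y_{uw}\,g_{wv}=\delta_{uv}\Pf Y .
\end{equation}
Here $g_{vv}=0$, and for $w\ne v$ the cofactor $g_{wv}$ is, up to sign, the
Pfaffian of $Y$ without the indices $w$ and $v$.

\subsection{Linear Matroid Parity}\label{encoding}

We encode \eqref{ZM} by a mixed skew-symmetric matrix, as in \cite{GI}. Let $V$
consist of the rows and the columns of $M$, and take
$$
A=\begin{pmatrix}0&M\\-M^t&0\end{pmatrix}.
$$
Let $\lambda_e=1$ on the $m$ given pairs of columns and $\lambda_e=0$ elsewhere.
If $S$ is a set of given pairs and $B$ is the set of the other ones, then
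$\omega(S)=|\det M_B|^2$ when $|B|=k$, and $\omega(S)=0$ otherwise. Therefore
$Z(A,\lambda)=Z(M)$.

\subsection{Norms of Multi-affine Polynomials}

The next lemma converts pointwise information into inequalities between norms,
with no loss depending on the number of variables. It is proved in Appendix
\ref{app}.

\begin{lemma}\label{needle}
Let all polynomials below be multi-affine, and all sums finite.
\begin{itemize}
\item[(a)] If $fh=\sum_j f_jh_j$, then
$\|f\|\,\|h\|\le\sum_j\|f_j\|\,\|h_j\|$.
\item[(b)] Let $f\ne0$ and $\langle h,f\rangle=0$, and suppose that every
variable occurring in $h$ occurs in $f$. If $|h(z)|^2\le\sum_j|h_j(z)|^2$ at
every complex zero $z$ of $f$, then $\|h\|^2\le\sum_j\|h_j\|^2$.
\end{itemize}
\end{lemma}

\section{The Poincar\'e Inequality}

In this section we assume that $Z>0$ and that, for some $\Delta\ge1$ and
$\alpha>0$,
\begin{equation}\label{hyp}
|A_e|^2\le\Delta\lambda_e\quad\mbox{and}\quad p_e\ge\alpha
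\qquad\mbox{for all } e\in E .
\end{equation}
In particular all $\lambda_e$ are positive. The second condition will be
enforced by the algorithm.

Fix a real function $F$ on the subsets of $E$. For $B\subseteq E$ let
$$
\cV(B)=\sum_S\omega(S)\big(F(S)-\EE_\pi[F\mid S\setminus B]\big)^2 .
$$
This quantity increases with $B$, and $\cV(E)=Z\operatorname{Var}_\pi F$. We
shall bound $\cV(E)$ in terms of the $\cV(B)$ with $|B|=O(\log n)$.

\subsection{The separating clusters}

Put $q(u,v)=(Z_{uv}/Z)^{1/2}$ for $u\neq v$, and $q(u,u)=0$.

\begin{lemma}\label{fourpoint}
For $a\ne b$ and all $c,x\in V$,
$$
q(a,c)\,q(b,x)\le q(b,c)\,q(a,x)+2\lambda_{ab}^{-1/2}q(c,x).
$$
\end{lemma}
\prf By \eqref{slope}, $q(a,b)\le\lambda_{ab}^{-1/2}$. If the four vertices are
distinct, then also $(Z_{abcx}/Z)^{1/2}\le\lambda_{ab}^{-1/2}q(c,x)$, and we apply
Lemma \ref{needle}(a) to \eqref{plucker}, solved for $f_{ac}f_{bx}$. Otherwise
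the left side equals $0$, or $q(b,c)q(a,x)$, or $q(a,b)q(c,x)$. \qed

\medskip

We deduce a quantitative analog of Gallai's lemma \cite{LP}. Roughly, after a
suitable scaling two uncovered vertices are unlikely to be joined by a path of
heavy edges.

\begin{lemma}\label{clusters}
Let $K=16n^6$ and let $C\subseteq V$ with $|C|\ge3$. There are positive numbers
$y_u$, $u\in V$, and a partition of $V$ into {\rm clusters} such that
\begin{itemize}
\item[(i)] $y_uy_v\le2\lambda_{uv}/\alpha$ for all $u\ne v$;
\item[(ii)] $\lambda_{uv}\le Ky_uy_v$ if $u$ and $v$ lie in different clusters;
\item[(iii)] $|C\cap W|\le|C|/2+1$ for every cluster $W$.
\end{itemize}
\end{lemma}
\prf For $uv\in E$ and $u\in V$ put
$$
c_{uv}=\frac{{\bf 1}_{uv\in E(C)}}{|C|-1}+\frac1{n(n-1)},\qquad
\nu_u=\sum_{v\ne u}c_{uv}={\bf 1}_{u\in C}+\frac1n .
$$
Consider the function of $t\in{\mathbb R}^V$
$$
\sum_{uv\in E}\Big(q(u,v)^2e^{t_u+t_v}-c_{uv}(t_u+t_v)\Big).
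$$
All $q(u,v)$ and $c_{uv}$ in it are positive, and the linear map
$t\mapsto(t_u+t_v)_{uv\in E}$ is injective. So the function tends to $+\infty$
at infinity and has a minimum. At the minimum let $y_u=e^{t_u}$. The numbers
$P_{uv}=y_uy_vq(u,v)^2$ then satisfy
\begin{equation}\label{scaling}
\sum_vP_{uv}=\nu_u .
\end{equation}
This is the usual symmetric matrix scaling. Since $P_{uv}\le2$ and
$q(u,v)^2=p_{uv}/\lambda_{uv}\ge\alpha/\lambda_{uv}$, we have (i).

Call an edge $uv$ {\it heavy} if $\lambda_{uv}>Ky_uy_v$. Let the clusters be the
connected components of the graph of heavy edges. Then (ii) holds.

To prove (iii), put
$$
\rho_u^2=\sum_xy_xq(u,x)^2=\frac{\nu_u}{y_u},\qquad
d(u,v)=\frac{q(u,v)}{\rho_u\rho_v}=\Big(\frac{P_{uv}}{\nu_u\nu_v}\Big)^{1/2}.
$$
In Lemma \ref{fourpoint}, take the $\ell^2$ norm over $x$ with weights $y_x$, and
divide by $\rho_a\rho_b\rho_c$. For a heavy edge $ab$ this gives
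$$
d(a,c)\le d(b,c)+2\Big(\frac{y_ay_b}{\lambda_{ab}\nu_a\nu_b}\Big)^{1/2}
\le d(b,c)+\frac{2n}{\sqrt K}.
$$
Two vertices $a,c$ of a cluster $W$ are joined by a path of fewer than $n$ heavy
edges, and $d(c,c)=0$. Hence $d(a,c)\le2n^2/\sqrt K=1/(2n)$. Write
$\nu(W)=\sum_{u\in W}\nu_u$, so that $\nu(V)=|C|+1\le2n$. By \eqref{scaling},
$$
\nu(W)=\sum_{u,v\in W}P_{uv}+\sum_{u\in W,\,v\notin W}P_{uv}
\le\frac{\nu(W)^2}{4n^2}+\nu(V\setminus W)\le|C|+2-\nu(W).
$$
As $|C\cap W|\le\nu(W)$, this proves (iii). \qed

\subsection{The reduction to one cluster}

We shall need a substitute for $\EE_\pi[F\mid S\setminus B]$ which remains
useful on sets of small or zero weight.

\begin{lemma}\label{extension}
For every $B\subseteq E$ there is a real function $G$ on the subsets $S$ of $E$,
depending only on $S\setminus B$, such that for every $J\subseteq E$ with
$|J|\le2$
$$
\sum_S\omega(S)\big(F(S)-G(S\sd J)\big)^2\le2n^4\max_{|I|\le4}\cV(B\cup I).
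$$
\end{lemma}
\prf For $R\subseteq E\setminus B$ let $\bar\omega(R)$ be the total weight of the
sets $S$ with $S\setminus B=R$. Let $\bar F(R)$ be the conditional mean of $F$ on
them, or $0$ if $\bar\omega(R)=0$. Among the subsets of $E\setminus B$ at Hamming
distance at most two from $R$, choose one, $R^*$, with the largest $\bar\omega$.
Define $G(S)=\bar F((S\setminus B)^*)$.

We may assume $J\cap B=\emptyset$. The sum to be bounded equals
$$
\cV(B)+\sum_R\bar\omega(R)\big(\bar F(R)-\bar F(R')\big)^2,\qquad R'=(R\sd J)^* .
$$
Here $\bar\omega(R')\ge\bar\omega(R)$, and $R'=R\sd J\sd J'$ for some $J'$ with
$|J'|\le2$. Consider the terms with $\bar\omega(R)>0$ and a given $J'$. The sets
$R$ and $R'$ agree outside $B'=B\cup J\cup J'$. If $\phi$ is the conditional mean
of $F$ given $S\setminus B'=R\setminus B'$, the term is at most
$$
2\bar\omega(R)(\bar F(R)-\phi)^2+2\bar\omega(R')(\bar F(R')-\phi)^2 .
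$$
The map $R\mapsto R'$ is injective for fixed $J'$, so these terms add up to at most
$4\cV(B')$. There are at most $|E|^2\le n^4/4$ choices of $J'$. \qed

\begin{proposition}\label{step}
Let $C\subseteq V$ with $|C|\ge3$, and let $D\subseteq E$. There are
$C'\subseteq C$ and $D'\subseteq E$ with $|C'|\le|C|/2+1$ and $|D'|\le|D|+4$ such
that
$$
\cV\big(E(C)\cup D\big)\le\frac{n^{20}\Delta}{\alpha}\,\cV\big(E(C')\cup D'\big).
$$
\end{proposition}
\prf Take $y$ and the clusters from Lemma \ref{clusters}. Put
$$
B=E(C)\cup D,\qquad B_W=E(C\cap W)\cup D,\qquad
\cM=\max_{W,\ |I|\le4}\cV(B_W\cup I).
$$
It suffices to prove $\cV(B)\le n^{20}\Delta\cM/\alpha$. Apply Lemma
\ref{extension} to each $B_W$, and write $G_u$ for the function obtained for the
cluster containing $u$.

\medskip\noindent{\bf Conditioning.}
Fix a matching $T\subseteq E\setminus B$. Let $Y$ be the matrix
$X[V\setminus V(T)]$ with $z_e=0$ for $e\notin B$. Let $f=\Pf Y$, and let $g_{wv}$
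be the cofactors of $Y$. While $T$ is fixed, $u,v,w$ range over $V\setminus V(T)$
and $S$ ranges over the subsets of $B$. By \eqref{weight},
\begin{equation}\label{coeff}
\lambda^T|f(S)|^2=\omega(T\cup S),\qquad
\lambda^T\lambda_{wv}|g_{wv}(S)|^2=\omega(T\cup S\cup\{wv\}).
\end{equation}
The second formula holds when $w\ne v$ and $S$ covers neither $w$ nor $v$. In all
other cases $g_{wv}(S)=0$.

For a function $G$ on the subsets of $E$ and a multi-affine $h$, write
$$
G\circ h=\sum_SG(T\cup S)\,h(S)\,z^S .
$$
Since $z_{uw}$ does not occur in $g_{wv}$, we can define the multi-affine
polynomials
\begin{equation}\label{R}
Q^v=(F-G_v)\circ f,\qquad
R^v_{uw}=G_u\circ(Y_{uw}g_{wv})-Y_{uw}\,(G_w\circ g_{wv}).
\end{equation}
Suppose that $u$ and $w$ lie in the same cluster $W$. Then $G_u=G_w$. Moreover
either $Y_{uw}$ is a constant, or $uw\in B_W$ and $G_u$ does not depend on the
presence of this edge. In both cases $R^v_{uw}=0$. In particular the heavy edges
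contribute nothing.

\medskip\noindent{\bf The kernel vector.}
Let $z$ be a zero of $f$. Then $Y(z)$ is singular, so there is $\theta\ne0$ with
$\sum_u\theta_uY_{uw}(z)=0$ for all $w$. Choose $v$ maximizing $|\theta_v|^2y_v$.
Multiply $R^v_{uw}(z)$ by $\theta_u$ and sum over $u$ and $w$. By \eqref{cofactor},
the first terms of the $R^v_{uw}$ give $\theta_v(G_v\circ f)(z)$. The second terms
give zero by the choice of $\theta$. Therefore
$$
(F\circ f)(z)=Q^v(z)+\sum_{u\ne w}\frac{\theta_u}{\theta_v}R^v_{uw}(z).
$$
There are at most $n^2$ terms, and $|\theta_u/\theta_v|^2\le y_v/y_u$. We apply the
Cauchy--Schwarz inequality, and then sum over $v$ to remove its dependence on $z$.
At every zero of $f$ we obtain
\begin{equation}\label{pointwise}
|F\circ f|^2\le n^2\sum_v\Big(|Q^v|^2+\sum_{u\ne w}\frac{y_v}{y_u}|R^v_{uw}|^2\Big).
\end{equation}

Suppose $f\ne0$, and let $\phi$ be the conditional mean of $F$ given that the
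edges outside $B$ form $T$. By \eqref{coeff}, $h=(F-\phi)\circ f$ is orthogonal to
$f$, and $\lambda^T\|h\|^2$ is the contribution of $T$ to $\cV(B)$. Every variable
of $h$ occurs in $f$, and $h=F\circ f$ at the zeros of $f$. So Lemma
\ref{needle}(b) applies to \eqref{pointwise}. A matching $T$ with $f=0$ contributes
nothing to $\cV(B)$. Hence
\begin{equation}\label{summed}
\cV(B)\le n^2\sum_T\lambda^T\sum_v
\Big(\|Q^v\|^2+\sum_{u\ne w}\frac{y_v}{y_u}\|R^v_{uw}\|^2\Big).
\end{equation}

\medskip\noindent{\bf Summation.}
We now fix the vertices and sum over those $T$ which avoid them. By
\eqref{coeff} and Lemma \ref{extension},
$\sum_T\lambda^T\|Q^v\|^2\le2n^4\cM$.

Let $u,w$ lie in different clusters, with $w\ne v$. Separating the constant and
the variable part of $Y_{uw}$, we get
\begin{align*}
\|R^v_{uw}\|^2\le{}&|A_{uw}|^2\sum_S|g_{wv}(S)|^2
\big(G_u(T\cup S)-G_w(T\cup S)\big)^2\\
&+\lambda_{uw}\sum_S|g_{wv}(S)|^2
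\big(G_u(T\cup S\cup\{uw\})-G_w(T\cup S)\big)^2 .
\end{align*}
By \eqref{hyp} and parts (ii) and (i) of Lemma \ref{clusters},
\begin{equation}\label{light}
\frac{y_v}{y_u}\max\big(|A_{uw}|^2,\lambda_{uw}\big)\le\Delta Ky_vy_w
\le\frac{2\Delta K}{\alpha}\lambda_{wv}.
\end{equation}
For each term with $g_{wv}(S)\neq0$ put $\tilde S=T\cup S\cup\{wv\}$. This set
determines $T$ and $S$, and by \eqref{coeff} the factor $\lambda_{wv}$ in
\eqref{light} produces its weight $\omega(\tilde S)$. The functions $G_u$ and $G_w$
are evaluated at $\tilde S\sd J$, where $J$ is $\{wv\}$ or $\{wv\}\sd\{uw\}$. Add
and subtract $F(\tilde S)$ in each of the two squares. Lemma \ref{extension} bounds
each of the two resulting sums over $\tilde S$ by $8n^4\cM$. Thus
$$
\sum_T\lambda^T\frac{y_v}{y_u}\|R^v_{uw}\|^2\le\frac{32\Delta Kn^4}{\alpha}\cM .
$$
Now \eqref{summed} gives
$\cV(B)\le33\Delta Kn^9\cM/\alpha=528\,n^{15}\Delta\cM/\alpha$, and $528\le n^5$.
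\qed

\medskip

Let $L=\lceil\log_2n\rceil$. Start from $C=V$, $D=\emptyset$ and apply Proposition
\ref{step} repeatedly. Each application at least halves $|C|-2$. After at most $L$
of them $|C|\le2$, so that $E(C)$ has at most one edge. We have proved:

\begin{theorem}\label{poincare}
Under the assumptions \eqref{hyp}, every real function $F$ satisfies
$$
\cV(E)\le\Big(\frac{n^{20}\Delta}{\alpha}\Big)^{L}\max_{|D|\le4L+1}\cV(D).
$$
\end{theorem}

Consider the following Markov chain on the support of $\pi$. Choose $4L+1$ edges
independently and uniformly, let $D$ be the set they form, and resample $S\cap D$
from $\pi$ conditioned on $S\setminus D$. One step needs at most
$2^{4L+1}=O(n^4)$ Pfaffians. The transition operator is an average of orthogonal
projections in $L^2(\pi)$, and its Dirichlet form is the average of $\cV(D)/Z$.
Every nonempty $D$ in Theorem \ref{poincare} has probability at least
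$|E|^{-4L-1}$. So the chain is reversible, has nonnegative spectrum, and has
spectral gap at least
\begin{equation}\label{gap}
|E|^{-4L-1}\big(n^{20}\Delta/\alpha\big)^{-L}=(n\Delta/\alpha)^{-O(\log n)} .
\end{equation}

No bound on the ratios $Z_{uv}/Z$ was assumed, and they may be exponentially
large. The first condition in \eqref{hyp} was used only in \eqref{light}.

\section{The Approximation Scheme}

From now on the entries of $A$ are Gaussian rationals, the $\lambda_e$ are
rational, and $b$ is the length of the input. For $0<\e<1$, we say that a
randomized algorithm {\it $\e$-solves} an instance if it does the following.
It returns, with probability at least $3/4$, a number between $(1-\e)Z$ and
$(1+\e)Z$. If $Z>0$, it also returns a random set whose law is within total
variation distance $\e$ of $\pi$.

\subsection{The case of fluctuating entries}

\begin{theorem}\label{noisy}
There is an algorithm which, given $\Delta\ge1$, $\e$ and an instance with
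$|A_e|^2\le\Delta\lambda_e$ for all $e$, $\e$-solves it in time
$b^{O(1)}(n\Delta/\e)^{O(\log n)}$.
\end{theorem}
\prf Put $\eta=\e/(4n^2)$ and $\beta=\eta/(200n^2)$. The algorithm maintains
weights $\mu\ge\lambda$, so the first condition in \eqref{hyp} always holds. Below,
$Z$, $Z_e$ and $p_e$ refer to the current instance $(A,\mu)$, and
$x_e=(1-\lambda_e/\mu_e)p_e$. We first assume that every $p_e$ we ask for is
available with relative error at most $\xi\le1/9$, where $\xi$ is fixed later.

\medskip\noindent{\bf The schedule.}
Initially all $\mu_e$ equal a large integer $\Lambda\ge\max_e\lambda_e$. The perfect
matchings contribute $Z^0=(n-1)!!\,\Lambda^{n/2}$ to $Z$, and the other terms have
lower degree in $\Lambda$. So a value of $\Lambda$ of polynomial bit length ensures
$Z^0\le Z\le(1+\e/8)Z^0$. Then $p_e\ge1/(2n)\ge2\beta$ for all $e$. A {\it round}
consists of three steps.
\begin{enumerate}
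\item Estimate all $x_e$. Stop if every estimate is at most $\eta$.
\item Choose an edge whose estimate exceeds $\eta$, and replace $\mu_e$ by
$(\mu_e+\lambda_e)/2$.
\item Visit each edge $e$ once. While the estimate of $p_e$ is less than $8\beta$,
double $\mu_e$ and estimate again.
\end{enumerate}

Suppose that all $p_e\ge2\beta$ at the beginning of a round. Step 2 multiplies $Z$
by $1-x_e/2\le1-\eta/4$. It divides each weight $\omega(S)$ by at most two, so
afterwards all $p_e\ge\beta$.

A doubling in step 3 multiplies $Z$ by $1+p_e\le1+9\beta$. It doubles $\mu_eZ_e$
and decreases no $\mu_{e'}Z_{e'}$. As long as no edge has been doubled more than
five times, $Z$ has grown during this step by a factor at most
$$
(1+9\beta)^{5|E|}\le e^{\eta/8}<2 .
$$
During this time all $p_e\ge\beta/2$. An edge which has been doubled five times has
$p_e\ge16\beta$, so a sixth doubling never occurs. When we leave an edge it has
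$p_e\ge7\beta$, and so $p_e\ge2\beta$ at the end of the round. By induction,
\eqref{hyp} holds at all times with $\alpha=\beta/2$.

Each complete round multiplies $Z$ by at most
$(1-\eta/4)e^{\eta/8}\le e^{-\eta/8}$, and always $Z\ge Z(A,\lambda)$. The rational
number $Z(A,\lambda)$ is either zero or at least $2^{-b^{O(1)}}$. In the second case
the algorithm stops within $(b/\e)^{O(1)}$ rounds. If it has not stopped by then, we
return zero. Let $N=(b/\e)^{O(1)}$ bound the number of changes of $\mu$, and take
$\xi=\e/(16N)$.

\medskip\noindent{\bf The output.}
When the algorithm stops, all $x_e\le2\eta$. Taking the mean in the current
instance, we have
\begin{equation}\label{final}
1\ge\frac{Z(A,\lambda)}{Z(A,\mu)}=\EE\prod_{e\in S}\frac{\lambda_e}{\mu_e}
\ge1-\sum_ex_e\ge1-\frac\e4 .
\end{equation}
Each change of $\mu$ multiplied $Z$ by $1-x_e/2$ or by $1+p_e$, and we know this
factor with relative error at most $\xi$. We return $Z^0$ times the product of the
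estimated factors. The ratio of the output to $Z(A,\lambda)$ lies between
$(1-\e/16)/(1+\e/8)$ and $e^{\e/16}/(1-\e/4)$, hence between $1-\e$ and $1+\e$.

The weight of every set for $\mu$ is at least its weight for $\lambda$. By
\eqref{final} the two laws are therefore within total variation distance $\e/4$.
We return a sample for the final $\mu$, drawn with error at most $\e/4$.

\medskip\noindent{\bf The estimates.}
All $\mu_e$ have bit length $(b/\e)^{O(1)}$ and lie between $2^{-N}\Lambda$ and
$2^N\Lambda$. Hence any perfect matching of $V$ has probability at least
$\exp(-(b/\e)^{O(1)})$. Start the Markov chain there. By \eqref{gap} and the standard
spectral bound \cite{LPW}, it comes within distance $\e'$ of equilibrium in time
$b^{O(1)}(n\Delta/\e)^{O(\log n)}\log(2/\e')$.

Since $p_e\ge\beta/2$, Hoeffding's inequality shows that $(b/\e)^{O(1)}$ independent
runs give an estimate with relative error at most $\xi$, except with exponentially
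small probability. There are $(b/\e)^{O(1)}$ estimates, so we can arrange that all
are correct with probability at least $1-\e/4$. We abort if the number of changes
exceeds $N$, which bounds the time also when an estimate fails. \qed

\subsection{The general case}

Let $|A|^2$ denote the family $(|A_e|^2)_{e\in E}$. The {\it condition number}
$\chi(A,\lambda)$ is the least $\chi\ge1$ such that
\begin{equation}\label{chi}
Z\big(A,\lambda+\chi^{-2}|A|^2\big)\le2Z(A,\lambda),
\end{equation}
or $\infty$ if there is none. By \eqref{moment}, this says that independent centered
relative errors of standard deviation $1/\chi$ in the entries of $A$ at most double
$Z$ on average.

\begin{proposition}\label{conditioned}
Given a number $\chi\ge\chi(A,\lambda)$, the instance $(A,\lambda)$ can be
$\e$-solved in time $b^{O(1)}(n\chi/\e)^{O(\log n)}$.
\end{proposition}
\prf The function $t\mapsto Z(A,\lambda+t|A|^2)$ is a polynomial with nonnegative
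coefficients, hence convex for $t\ge0$. Put
$\lambda'=\lambda+\frac\e4\chi^{-2}|A|^2$. Then \eqref{chi} gives
$$
Z(A,\lambda)\le Z(A,\lambda')\le(1+\e/4)Z(A,\lambda),
$$
and as above the two laws are within distance $\e/4$. Apply Theorem \ref{noisy} to
$(A,\lambda')$ with $\Delta=4\chi^2/\e$ and accuracy $\e/4$. \qed

\medskip

Let $0<\sigma,\tau<1$ be rational and put $a=\tau/n^2$. Let the $\gamma_e$ be
independent and uniform on the multiples of $1/\lceil1/a\rceil$ in $[-1,1]$. Any
finer grid would also do. We use only that
\begin{equation}\label{ball}
\PP(|\gamma_e-t|\le a)\le2a\qquad\mbox{for all } t\in\CC .
\end{equation}
The {\it $\sigma$-perturbation} of $A$ is the skew-symmetric matrix $\tilde A$ with
$\tilde A_{uv}=(1+\sigma\gamma_{uv})A_{uv}$. It has the same zero entries as $A$.

\begin{lemma}\label{smooth}
For every instance, $\chi(\tilde A,\lambda)\le2n^3/(\sigma\tau)$ with probability at
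least $1-\tau$.
\end{lemma}
\prf Put $\delta=\sigma a/(2n)=\sigma\tau/(2n^3)$ and number the edges. Let
$\lambda^j$ be obtained from $\lambda$ by adding $4\delta^2|A_e|^2$ to $\lambda_e$ for
each of the first $j$ edges. These weights are not random. Write $Z^j$ and $Z^j_e$
for the sums of the instance $(\tilde A,\lambda^j)$.

Let $e$ be the edge numbered $j+1$, and condition on all $\gamma_{e'}$ with
$e'\ne e$. The polynomial $f_\emptyset$ of $(\tilde A,\lambda^j)$ has the form
$h\pm\gamma_e\sigma A_ef_e$, where $h$ and $f_e$ do not depend on $\gamma_e$.
Projecting it on the line spanned by $f_e$, we get
$$
Z^j\ge|\gamma_e-t|^2\sigma^2|A_e|^2Z^j_e
$$
for some $t\in\CC$ independent of $\gamma_e$. (If $A_ef_e=0$, take $t=0$.) By
\eqref{ball}, with probability at least $1-2a$,
$$
Z^{j+1}=Z^j+4\delta^2|A_e|^2Z^j_e
\le\Big(1+\frac{4\delta^2}{\sigma^2a^2}\Big)Z^j=\Big(1+\frac1{n^2}\Big)Z^j .
$$
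There are fewer than $n^2/2$ edges. So with probability at least $1-\tau$ all these
inequalities hold, and then $Z^{|E|}\le2Z(\tilde A,\lambda)$. Finally
$|\tilde A_e|\le2|A_e|$, so $Z(\tilde A,\lambda+\delta^2|\tilde A|^2)\le Z^{|E|}$.
\qed

\medskip

Together with Proposition \ref{conditioned} and subsection \ref{encoding}, this gives:

\begin{theorem}\label{main}
There is an algorithm, running in time
$$
b^{O(1)}\Big(\frac{n}{\sigma\tau\e}\Big)^{O(\log n)},
$$
with the following property. For every instance $(A,\lambda)$, with probability at
least $1-\tau$ over the $\sigma$-perturbation $\tilde A$, it $\e$-solves
$(\tilde A,\lambda)$.

In particular, let $M$ be any $2k\times2m$ matrix of Gaussian rationals with paired
columns, let $n=2k+2m$, and let $\tilde M$ be its entrywise $\sigma$-perturbation.
In the same time and with the same probability, the algorithm approximates
$Z(\tilde M)$ within a factor $1\pm\e$, and samples within distance $\e$ a parity base
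$B$ with probability proportional to $|\det\tilde M_B|^2$.
\end{theorem}

The time remains quasi-polynomial for $\sigma=\exp(-(\log n)^c)$ with any fixed $c$.
Moreover the algorithm can draw the perturbation itself. It is then backward stable
on every input: it approximates $Z$ for a matrix whose entries agree with the given
ones up to relative error $\sigma$.

\section{Examples}

\subsection{Random skew-symmetric matrices}

By \eqref{moment}, Theorem \ref{noisy} approximates $\EE\det X$ for a real
skew-symmetric matrix with independent entries, with no perturbation. Take for
instance $X_e=\pm a_e$, with arbitrary $a_e$ and with signs whose probabilities lie in
$[1/n,1-1/n]$. Then $\Delta=n$ is admissible and the time is
$b^{O(1)}(n/\e)^{O(\log n)}$. For fair signs, $\EE\det X$ is the weighted number of
perfect matchings \cite{GG}, which is the case covered by \cite{OA1}.

\subsection{Diluted planar dimers}

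Keep each edge $e$ of a planar graph independently with an arbitrary probability
$r_e\in[0,1]$. Let ${\cal N}$ be the number of perfect matchings of the resulting
graph. With the signs of a Kasteleyn orientation \cite{Kas}, put $A_e=\pm r_e$ and
$\lambda_e=r_e(1-r_e)$. Then $\EE\,{\cal N}^2=Z(A,\lambda)$.

For a matching $S$ of the graph, all terms of $\Pf A[V\setminus V(S)]$ have the same
sign. Each term is a product of at most $n/2$ entries. Independent relative errors of
variance $1/n$ therefore multiply the mean of $\omega(S)$ by at most
$(1+1/n)^{n/2}<2$. Thus $\chi\le\sqrt n$, and Proposition \ref{conditioned}
approximates $\EE\,{\cal N}^2$ in quasi-polynomial time for every planar graph,
bipartite or not.

\subsection{Projected paired states}

Take an even number of sites $i$, and a skew-symmetric pair function $\varphi$ on the
indices $(i,\uparrow)$, $(i,\downarrow)$. The Gutzwiller-projected BCS state gives the
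spin configuration $s$ the amplitude $\Pf\varphi[\{(i,s_i)\}_i]$. Add one vertex for
each site, and join it to $(i,\uparrow)$ and $(i,\downarrow)$ by edges with
$\lambda_e=1$. Put $\lambda_e=0$ elsewhere, and let $A$ be $\varphi$ extended by
zeros. Then $Z$ is the squared norm of the state and $\pi$ is its spin distribution.
Theorem \ref{main} applies to every $\varphi$ in the presence of a weak multiplicative
disorder.

\subsection{An example on four vertices}\label{four}

When $A=0$, switching along the alternating path which starts at $a$ proves
$$
Z\,Z_{abcx}\le Z_{ab}Z_{cx}+Z_{ac}Z_{bx}+Z_{ax}Z_{bc}.
$$
Now let $n=4$, $\lambda=0$ and $A_{13}=-1$, and let the other entries above the
diagonal be $1$. Then $\Pf A=3$. The left side is $9$ and the right side is $3$, and
the inequality still fails after a small perturbation. So even this well-conditioned
instance cannot be replaced by a matching gadget with nonnegative weights and the
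same four terminals. The inequality between square roots given by Lemma
\ref{needle}(a) holds here with equality.

\appendix

\section{Proof of Lemma \ref{needle}}\label{app}

The construction below is that of \cite{WSHV}, where it serves to distinguish two
orthogonal quantum states by local measurements. We use it in the manner of the
localization lemma of Lov\'asz and Simonovits \cite{LS}.

For a multi-affine $h$ in $d$ variables and a point
$\zeta=(\zeta_1,\ldots,\zeta_d)$ with $\zeta_i=(\zeta_i^0,\zeta_i^1)\in\CC^2$, define
the homogenized value
$$
h[\zeta]=\sum_Sh(S)\prod_{i\in S}\zeta_i^1\prod_{i\notin S}\zeta_i^0 .
$$
A {\it frame} is a finite family of points $\zeta$, with all $\zeta_i$ of unit length,
such that $\sum_\zeta|h[\zeta]|^2=\|h\|^2$ for every multi-affine $h$.

We claim that if $\sum_l\langle a_l,b_l\rangle=0$ for finitely many multi-affine
$a_l,b_l$, then there is a frame with $\sum_la_l[\zeta]\overline{b_l[\zeta]}=0$ at
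each of its points. This is clear for $d=0$. For $d>0$, substitute only $\zeta_1$ and
consider
$$
\zeta_1\longmapsto\sum_l\big\langle a_l[\zeta_1,\cdot],b_l[\zeta_1,\cdot]\big\rangle .
$$
This is the diagonal of a sesquilinear form on $\CC^2$ of trace zero. Its numerical
range is convex by the Toeplitz--Hausdorff theorem, and so contains half the trace.
Thus it vanishes at some unit vector, and then also at an orthogonal unit vector.
Apply the induction hypothesis after each of these two substitutions. The union of the
two resulting families is the required frame.

\medskip

To prove (a), we may assume that $f$ and $h$ are nonzero. Multiplying them by
reciprocal constants, we may also assume $\|f\|=\|h\|$. The claim, applied to
$\langle f,f\rangle-\langle h,h\rangle=0$, gives a frame on which
$|f[\zeta]|=|h[\zeta]|$. The polynomial identity persists after homogenization, so
$$
\|f\|\,\|h\|=\sum_\zeta\big|f[\zeta]h[\zeta]\big|
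\le\sum_j\sum_\zeta\big|f_j[\zeta]h_j[\zeta]\big|\le\sum_j\|f_j\|\,\|h_j\| .
$$

To prove (b), set to zero all variables which do not occur in $f$. This changes
neither $f$ nor $h$, preserves the hypothesis, and does not increase the $\|h_j\|$. If
no variable is left, then $h=0$. Otherwise $f[\zeta]=0$ defines a hypersurface in
$(\PP^1)^d$. None of its components is a divisor $\{\zeta_i^0=0\}$, because
$\zeta_i^0$ divides $f[\zeta]$ only when $z_i$ does not occur in $f$. The zeros of $f$
in $\CC^d$ are therefore dense in this hypersurface. By homogeneity and continuity,
\begin{equation}\label{closed}
|h[\zeta]|^2\le\sum_j|h_j[\zeta]|^2
\end{equation}
whenever $f[\zeta]=0$. The claim gives a frame at each point of which $f[\zeta]=0$ or
$h[\zeta]=0$. In both cases \eqref{closed} holds, and summing it over the frame
proves (b). \qed

\end{document}
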